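\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{tthm}{Theorem}
\theoremstyle{definition}
\newtheorem{q}{Question}
\numberwithin{equation}{section}

\newcommand{\T}{{\rm T}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\lnd}{\mathop{\rm LND}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\Q}{{\bf Q}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\kx}{k[{\bf x}]}

\begin{document}

\title{Tame exponential automorphisms of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R10; Secondary 13N15, 14R20.}
\maketitle

\section*{Introduction}

Let $R$ be a domain, and let $R[\x]$ be the polynomial ring over $R$ in the variables $\x=\{x_1,\ldots,x_n\}$. An element of $\Aut(R[\x]/R)$ is {\it affine} if it sends each variable to a polynomial of degree one, and {\it elementary} if it moves at most one variable. These two kinds of automorphisms generate the {\it tame} subgroup $\T(R,\x)$. An automorphism outside this subgroup is {\it wild}. It is {\it stably tame} if it becomes tame after we adjoin finitely many variables on which it acts trivially.

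From now on, $k$ is a field of characteristic zero. Each member $D$ of the set $\lnd_k\kx$ of locally nilpotent $k$-derivations of $\kx$ gives an automorphism $\exp D=\sum_{i\geq 0}D^i/i!$. A {\it coordinate} is the image of $x_1$ under a $k$-automorphism of $\kx$. The {\it rank} of $D$ is the least $j$ such that $D$ kills $\sigma(x_{j+1}),\ldots,\sigma(x_n)$ for some $\sigma\in\Aut(\kx/k)$. Thus $\rank D=n$ means that $D$ kills no coordinate, tame or wild. Such derivations exist for every $n\geq 3$ by Freudenburg~\cite{Frank}.

For $n=3$, Shestakov and Umirbaev~\cite{SU} proved that wild automorphisms exist. Using his generalization of their theory, Kuroda~\cite{Kuroda} proved that $\exp D$ is wild for large families of derivations $D$ of rank three. He conjectured that, in three variables, $\exp D$ can be tame only if $D$ kills a tame coordinate. For more variables, he raised the following question (see the Introduction and the Conclusion of \cite{Kuroda}).

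\begin{q}[Kuroda]\label{q:K}
For $n\geq 4$, can a locally nilpotent derivation of $\kx$ of rank $n$ have a tame exponential?
\end{q}

The closest earlier results concern stable tameness. Smith~\cite{Smith} showed that $\exp hD$ becomes tame after adding one variable if $D$ is triangular and $D(h)=0$. This gives tame exponentials of non-triangularizable derivations for $n\geq 4$, as Freudenburg observed in \cite{Fbook}. Berson, van den Essen and Wright proved the following theorem, and deduced that an automorphism of $\kx$ fixing $n-2$ variables is stably tame.

\begin{tthm}[Berson--van den Essen--Wright~\cite{BEW}]\label{thm:BEW}
Let $R$ be a regular domain and $\phi\in\Aut(R[\x]/R)$. Suppose that, for each prime ideal of $R$, the automorphism induced by $\phi$ over the residue field is stably tame. Then $\phi$ is stably tame over $R$.
\end{tthm}

The derivations treated by Smith kill a coordinate, and so do those whose exponentials fix a variable. To our knowledge, no derivation of rank $n\geq 3$ has been shown to have even a stably tame exponential. In particular, this is not known for Freudenburg's example in three variables (cf.~\cite[Section 4]{Wright}).

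We answer Question~\ref{q:K} affirmatively in every dimension but one.

\begin{tthm}\label{thm:intro}
{\rm (i)} For each $n\geq 5$, there is a homogeneous $D\in\lnd_k\kx$ of rank $n$ such that $\exp cD$ is tame for all $c\in k$.

\noindent{\rm (ii)} For $n=4$, there is a homogeneous $D\in\lnd_k\kx$ of rank four such that $\exp cD$ becomes tame after adding one variable for all $c\in k$.
\end{tthm}

So, in five or more variables, the additive group can act by tame automorphisms without having an invariant coordinate, and the analogue of Kuroda's conjecture is false. We do not settle Question~\ref{q:K} for $n=4$. Nor do we settle Kuroda's other question, whether the exponentials of rank three in three variables are stably tame.

The construction uses two commuting derivations $\Delta_1$ and $\Delta_2$ in four variables. The first kills $x_1$ and the second kills $x_4$, but a suitable combination of them kills no coordinate. Smith's method applies to $\Delta_1$ directly, and to $\Delta_2$ only after $x_4$ is inverted. Clearing denominators, we find that $\exp x_4^l\Delta_2$ is tame in five variables for large $l$. Conjugation by $\exp\Delta_1$ then replaces $x_4$ with other coordinates, and their powers span all the multiples of $\Delta_2$ that we need.

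In Section~\ref{sect:main}, we define the derivations, state the precise result, and compute the rank. In Section~\ref{sect:I}, we reduce the tameness to a proposition, which is proved in Section~\ref{sect:II}. The proof of Theorem~\ref{thm:intro} is self-contained. Theorem~\ref{thm:BEW} is used only for the supplementary statement Theorem~\ref{thm:main} (iii).

\section{Main result}\label{sect:main}

Assume that $n\geq 4$, and write $\partial_i=\partial/\partial x_i$. We set
\begin{gather*}
f=x_1x_3-x_2^2,\qquad r=x_1x_4^2+x_2f,\qquad s=x_2x_4^2+x_3f,\\
g=x_4^2r+fs=x_1x_4^4+2x_2x_4^2f+x_3f^2.
\end{gather*}
These polynomials are modelled on Freudenburg's: if $x_4$ is replaced with $x_1$, then $f$ and $g$ become the generators of the kernel of his derivation of type $(2,5)$ in \cite{Frank}. The linear locally nilpotent derivations
$$
E=x_1\partial_2+2x_2\partial_3\quad\text{and}\quad E'=x_3\partial_2+2x_2\partial_1
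$$
both kill $f$. We define
\begin{align*}
\Delta_1&=f\partial_4-2x_4E,\\
\Delta_2&=-2fr\partial_1+(x_1x_4^4-x_3f^2)\partial_2+2x_4^2s\partial_3.
\end{align*}
For an integer $m\geq 2$, put
$$
D=f^m\Delta_1+x_4^{2m-3}\Delta_2+\sum_{i=5}^nx_{i-1}^{2m+2}\partial_i.
$$
Each $D(x_i)$ is a homogeneous polynomial of degree $2m+2$. Hence, Theorem~\ref{thm:intro} is contained in the following theorem.

\begin{thm}\label{thm:main}
There is an integer $m_0$, independent of $k$ and $n$, such that the following assertions hold for all $n\geq 4$, $m\geq 2$ and $h\in k[f]$.

\noindent{\rm (i)} $D$ is locally nilpotent, $D(f)=0$, and $\rank D=n$.

\noindent{\rm (ii)} Assume that $m\geq m_0$. If $n\geq 5$, then $\exp hD$ is tame. If $n=4$, then $\exp hD$ becomes tame after adding one variable.

\noindent{\rm (iii)} $\exp hD$ is stably tame, whether or not $m\geq m_0$.
\end{thm}

We prove (i) in this section. First, we describe $\Delta_1$ and $\Delta_2$ in better coordinates on an open set.

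\begin{lem}\label{lem:Delta}
The derivations $\Delta_1$ and $\Delta_2$ kill $f$ and $g$, and satisfy
\begin{equation}\label{eq:values}
\begin{aligned}
\Delta_1(x_4)&=f,&\quad \Delta_1(r)&=0,&\quad \Delta_1(s)&=-2x_4r,\\
\Delta_2(x_4)&=0,& \Delta_2(r)&=-fg,& \Delta_2(s)&=x_4^2g.
\end{aligned}
\end{equation}
Moreover, we have
$$
A:=k[x_1,\ldots,x_4][(fg)^{-1}]=k[f^{\pm1},g^{\pm1},x_4,r].
$$
\end{lem}
\begin{proof}
It is clear that $\Delta_1(f)=0$, $\Delta_1(x_4)=f$ and $\Delta_2(x_4)=0$. Hence,
\begin{align*}
\Delta_1(r)&=2x_1x_4f-2x_1x_4f=0,\\
\Delta_1(s)&=2x_2x_4f-2x_1x_4^3-4x_2x_4f=-2x_4r.
\end{align*}
Writing $a=x_4^2$, we have
$$
\Delta_2(f)=-2x_3f(ax_1+fx_2)-2x_2(a^2x_1-f^2x_3)+2ax_1(ax_2+fx_3)=0.
$$
It follows that
\begin{align*}
\Delta_2(r)&=-2af(ax_1+fx_2)+f(a^2x_1-f^2x_3)=-fg,\\
\Delta_2(s)&=a(a^2x_1-f^2x_3)+2af(ax_2+fx_3)=ag.
\end{align*}
This proves (\ref{eq:values}). Since $g=x_4^2r+fs$, we get $\Delta_1(g)=\Delta_2(g)=0$. The last assertion follows from the identities
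$$
x_1g=r^2+f^3,\qquad x_2f=r-x_1x_4^2,\qquad x_3f^2=g-x_1x_4^4-2x_2x_4^2f,
$$
which show in turn that $x_1$, $x_2$ and $x_3$ lie in $k[f^{\pm1},g^{\pm1},x_4,r]$.
\end{proof}

Since $A$ has transcendence degree four, it is the polynomial ring in $x_4$ and $r$ over $k[f^{\pm1},g^{\pm1}]$. With respect to these two variables, $\Delta_1$ is $f\,\partial/\partial x_4$ and $\Delta_2$ is $-fg\,\partial/\partial r$. In particular, $\Delta_1$ and $\Delta_2$ are locally nilpotent and commute. We also obtain
\begin{equation}\label{eq:D}
D(f)=D(g)=0,\qquad D(x_4)=f^{m+1},\qquad D(r)=-fgx_4^{2m-3}.
\end{equation}
Therefore, $D$ is locally nilpotent on $A$, and so on $k[x_1,\ldots,x_4]$. The elements killed by a power of $D$ form a subalgebra, and $D(x_i)$ lies in $k[x_{i-1}]$ for $i\geq 5$. Hence, $D$ is locally nilpotent on $\kx$.

To compute the rank, we use homogeneity as in \cite{Frank}. Suppose that $D$ kills a coordinate. Its linear part $\sum_ic_ix_i$ is nonzero, because the Jacobian matrix of an automorphism is invertible at the origin. Since $D$ is homogeneous, we have
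\begin{equation}\label{eq:linear}
c_1D(x_1)+\cdots+c_nD(x_n)=0.
\end{equation}
The polynomials $D(x_1),\ldots,D(x_4)$ vanish when $x_1=x_2=x_3=0$. This substitution in (\ref{eq:linear}) gives $c_i=0$ for $i\geq 5$. Modulo $f$, we have
$$
D(x_1)\equiv D(x_4)\equiv 0,\qquad D(x_2)\equiv x_1x_4^{2m+1},\qquad D(x_3)\equiv 2x_2x_4^{2m+1}.
$$
So the irreducible quadric $f$ divides $(c_2x_1+2c_3x_2)x_4^{2m+1}$, which forces $c_2=c_3=0$. Now (\ref{eq:linear}) reads
$$
-2c_1x_4^{2m-3}fr+c_4f^{m+1}=0.
$$
Setting $x_4=0$, we get $c_4=0$, and then $c_1=0$. This is a contradiction. Thus $\rank D=n$, and Theorem~\ref{thm:main} (i) is proved.

\section{Tameness (I)}\label{sect:I}

We use two standard rules for a locally nilpotent derivation $\Delta$ of a $\Q$-algebra. If $p$ and $p'$ lie in $\ker\Delta$, and $\sigma$ is an automorphism commuting with $\Delta$, then
\begin{equation}\label{eq:rules}
\begin{aligned}
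(\exp p\Delta)\circ(\exp p'\Delta)&=\exp{(p+p')\Delta},\\
\sigma\circ(\exp p\Delta)\circ\sigma^{-1}&=\exp\sigma(p)\Delta.
\end{aligned}
\end{equation}
In this section and the next, we put
$$
\y=\{x_1,x_2,x_3,x_5\}\quad\text{and}\quad \T_5=\T(k,\{x_1,\ldots,x_5\}),
$$
and often regard $x_4$ as a coefficient. The derivations $E$, $E'$, $\Delta_1$ and $\Delta_2$ kill $x_5$.

The first lemma is a case of Smith's theorem~\cite{Smith}. We recall the proof.

\begin{lem}\label{lem:Smith}
Let $S$ be a $\Q$-domain and $p\in S[f]$. Then the automorphisms $\exp pE$ and $\exp pE'$ of $S[\y]$ are composites of automorphisms of the form $\exp b\partial_i$, where $x_i\in\y$ and $b\in S[\y\setminus\{x_i\}]$.
\end{lem}
\begin{proof}
Interchanging $x_1$ and $x_3$ turns $E$ into $E'$, so it is enough to treat $E$. For each $c\in S[x_5]$, comparing the images of the variables shows that
\begin{equation}\label{eq:expE}
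\exp cE=\exp\bigl((2cx_2+c^2x_1)\partial_3\bigr)\circ\exp(cx_1\partial_2).
\end{equation}
The automorphism $\rho=\exp p\partial_5$ commutes with $E$, since $E(p)=0$. By (\ref{eq:rules}), we get
$$
\exp pE=\rho\circ(\exp x_5E)\circ\rho^{-1}\circ\exp(-x_5E).
$$
It remains to apply (\ref{eq:expE}) with $c=\pm x_5$.
\end{proof}

\begin{lem}\label{lem:Delta1}
For each $h\in k[f]$, the automorphism $\exp h\Delta_1$ belongs to $\T_5$.
\end{lem}
\begin{proof}
We claim that
$$
\exp h\Delta_1=\exp\bigl(-(2hx_4+h^2f)E\bigr)\circ\exp(hf\partial_4).
$$
Both sides fix $x_1$, $x_5$ and $f$, send $x_4$ to $x_4+hf$, and send $x_2$ to $x_2-(2hx_4+h^2f)x_1$. They also agree on $x_3=(f+x_2^2)/x_1$, which proves the claim. The second factor is elementary, and the first belongs to $\T_5$ by Lemma~\ref{lem:Smith} with $S=k[x_4]$.
\end{proof}

Next, we consider $\Delta_2$. Its exponential transforms the binary form $x_1X^2+2x_2XY+x_3Y^2$ by the matrix
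$$
\begin{pmatrix}1-af&a^2\\ -f^2&1+af\end{pmatrix},\quad\text{where}\quad a=x_4^2.
$$
This is the matrix of Cohn~\cite{Cohn}, which is conjugate to an elementary matrix once $a$ is inverted. That observation motivates the following lemma.

\begin{lem}\label{lem:conj}
Let $\sigma$ be the automorphism $\exp x_4^{-2}fE'$ of $\Q[x_4^{\pm1}][\y]$. Then $\sigma(f)=f$ and $\Delta_2=\sigma\circ(x_4^4E)\circ\sigma^{-1}$.
\end{lem}
\begin{proof}
The automorphism $\sigma$ fixes $f$ and $x_5$, and satisfies $\sigma(x_1)=x_4^{-4}g$ and $\sigma(x_2)=x_4^{-2}s$. By Lemma~\ref{lem:Delta}, both derivations kill $\sigma(f)$, $\sigma(x_1)$ and $\sigma(x_5)$, and send $\sigma(x_2)$ to $g$. These four elements generate the field of fractions over $\Q(x_4)$, since $f$, $x_1$, $x_5$ and $x_2$ do. Hence, the two derivations are equal.
\end{proof}

The main step is the following proposition, which we prove in Section~\ref{sect:II}.

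\begin{prop}\label{prop:key}
There is an integer $N\geq 1$, independent of $k$, such that $\exp cx_4^l\Delta_2$ belongs to $\T_5$ for all $c\in k$ and $l\geq N$.
\end{prop}

Assuming it, we enlarge the set of tame multiples of $\Delta_2$. Let $I$ be the ideal of $k[x_4,f]$ generated by $x_4$ and $f$.

\begin{lem}\label{lem:ideal}
For each $p\in I^N$, the automorphism $\exp p\Delta_2$ belongs to $\T_5$.
\end{lem}
\begin{proof}
For each integer $j$, the automorphism $\tau_j=\exp j\Delta_1$ belongs to $\T_5$ by Lemma~\ref{lem:Delta1}. It commutes with $\Delta_2$ and sends $x_4$ to $x_4+jf$. By (\ref{eq:rules}) and Proposition~\ref{prop:key},
$$
\exp c(x_4+jf)^l\Delta_2=\tau_j\circ(\exp cx_4^l\Delta_2)\circ\tau_j^{-1}
$$
belongs to $\T_5$ for $c\in k$ and $l\geq N$. By Vandermonde's determinant, the powers $(x_4+jf)^l$ for $j=0,\ldots,l$ span the forms of degree $l$ in $x_4$ and $f$. Hence, $p$ is a sum of elements $c(x_4+jf)^l$ with $l\geq N$. The first rule of (\ref{eq:rules}) finishes the proof.
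\end{proof}

Now, we prove (ii) and (iii) of Theorem~\ref{thm:main}. Take $h\in k[f]$, and put
$$
p=\int_0^h(x_4+zf^{m+1})^{2m-3}\,dz,
$$
where the polynomial in $z$ is integrated formally. Then $p$ lies in $I^{2m-3}$. Consider the automorphism
$$
\phi=(\exp p\Delta_2)\circ(\exp hf^m\Delta_1)
$$
of $\kx$. By (\ref{eq:values}) and (\ref{eq:D}), both $\phi$ and $\exp hD$ fix $f$ and $g$, send $x_4$ to $x_4+hf^{m+1}$, and send $r$ to $r-fgp$. So they agree on $k[x_1,\ldots,x_4]$ by the last part of Lemma~\ref{lem:Delta}. For $i\geq 5$, we have $\phi(x_i)=x_i$, and $(\exp hD)(x_i)-x_i$ lies in $k[x_1,\ldots,x_{i-1}]$. Thus $\phi^{-1}\circ\exp hD$ is triangular, and hence tame. It therefore suffices to prove the assertions for $\phi$ in place of $\exp hD$.

Choose $m_0$ with $2m_0-3\geq N$. If $m\geq m_0$, then $p$ lies in $I^N$. By Lemmas~\ref{lem:Delta1} and \ref{lem:ideal}, both factors of $\phi$, regarded as automorphisms in five variables, belong to $\T_5$. This proves (ii).

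For (iii), we only need to check that $\exp p\Delta_2$ is stably tame for any $p\in k[x_4,f]$. View it as an automorphism of $R[x_1,x_2,x_3]$ over $R=k[x_4]$, and let $\kappa$ be the residue field of a prime ideal of $R$. If $x_4$ is nonzero in $\kappa$, the induced automorphism over $\kappa$ is $\sigma\circ(\exp px_4^4E)\circ\sigma^{-1}$ by Lemma~\ref{lem:conj}. If $x_4$ is zero in $\kappa$, then $\Delta_2$ reduces to $-f^2E'$. In both cases, the induced automorphism is stably tame by Lemma~\ref{lem:Smith} with $S=\kappa$. By Theorem~\ref{thm:BEW}, $\exp p\Delta_2$ is stably tame over $R$. Since $R$ is Euclidean and $R^{\times}=k^{\times}$, an automorphism that is tame over $R$ is tame over $k$. This proves (iii).

\section{Tameness (II)}\label{sect:II}

It remains to prove Proposition~\ref{prop:key}. By Lemmas~\ref{lem:Smith} and \ref{lem:conj}, the automorphism $\exp cx_4^l\Delta_2$ is tame over $k[x_4^{\pm1}]$, and we have to remove the denominators. Doing so by commutator identities is an idea of Suslin~\cite{Suslin} for matrices. It was carried over to polynomial automorphisms in the Second Commutator Formula of \cite[Section 3]{BEW}, which uses an additional variable. We follow that argument, but first split the automorphisms by means of powers of linear forms. Then one of the given variables can serve as the additional one.

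Let $V$ be the $\Q$-vector space with basis $\y$. We identify its dual $V^*$ with the $\Q$-span of $\partial_1$, $\partial_2$, $\partial_3$ and $\partial_5$. For a $\Q$-domain $R$, a {\it shear} over $R$ with {\it coefficient} $a\in R$ is an automorphism of $R[\y]$ of the form
$$
\exp au^d\delta,\quad\text{where}\quad u\in V,\ \ d\geq 0,\ \ \delta\in V^*\setminus\{0\},\ \ \delta(u)=0.
$$
A shear becomes elementary after a $\Q$-linear change of variables. In particular, every shear over $k[x_4]$ belongs to $\T_5$. The inverse of a shear with coefficient $a$ is a shear with coefficient $-a$.

\begin{lem}\label{lem:shear}
Let $J$ be an ideal of $R$, and let $\delta\in V^*\setminus\{0\}$ and $b\in JR[\y]$ satisfy $\delta(b)=0$. Then $\exp b\delta$ is a composite of shears with coefficients in $J$.
\end{lem}
\begin{proof}
Let $W=\{u\in V\mid\delta(u)=0\}$. Then $b$ is a polynomial in a basis of $W$ with coefficients in $J$. For $u,v\in W$, the product $u^iv^j$ is a $\Q$-linear combination of powers $(u+cv)^{i+j}$ with $c\in\Q$, again by Vandermonde's determinant (cf.~\cite[Lemma 3.2]{BEW}). By induction on the number of factors, $b$ is a sum of elements $au^d$ with $a\in J$ and $u\in W$. Now apply (\ref{eq:rules}).
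\end{proof}

Let $S$ be a $\Q$-domain and $t$ a new variable. We denote by $H$ the subgroup of $\Aut(S[t][\y]/S[t])$ generated by the shears with coefficients in $tS[t]$. For $\psi\in\Aut(S[t][\y]/S[t])$ and $e\geq 1$, let $\psi^{(e)}$ be the automorphism obtained by substituting $t^e$ for $t$ in the coefficients of $\psi$. The map $\psi\mapsto\psi^{(e)}$ is a group homomorphism, and it fixes the automorphisms defined over $S$.

\begin{lem}\label{lem:dilation}
If $\sigma$ is a composite of $j$ shears over $S$, then $\sigma\circ\psi^{(2^j)}\circ\sigma^{-1}$ belongs to $H$ for each $\psi\in H$.
\end{lem}
\begin{proof}
First, assume that $j=1$, and write $\sigma=\exp au^d\delta$. Consider an automorphism $\theta=\exp b\delta_0$, where $\delta_0\in V^*\setminus\{0\}$, $b\in tS[t][\y]$ and $\delta_0(b)=0$. It belongs to $H$ by Lemma~\ref{lem:shear}. We show that $\sigma\circ\theta\circ\sigma^{-1}$ belongs to $H$ in each of the following cases:
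$$
\text{(a)}\ \ \delta_0(u)=0.\qquad\qquad\text{(b)}\ \ \delta(b)=0.
$$

In case (a), $\sigma$ commutes with $\delta_0$. Hence, $\sigma\circ\theta\circ\sigma^{-1}=\exp\sigma(b)\delta_0$ by (\ref{eq:rules}). Since $\sigma(b)$ is divisible by $t$ and killed by $\delta_0$, Lemma~\ref{lem:shear} applies.

In case (b), $\theta$ commutes with $\delta$. Hence,
$$
\sigma\circ\theta\circ\sigma^{-1}
=\sigma\circ(\theta\circ\sigma^{-1}\circ\theta^{-1})\circ\theta
=\exp\bigl((au^d-\theta(au^d))\delta\bigr)\circ\theta.
$$
The polynomial $au^d-\theta(au^d)$ is killed by $\delta$. It is divisible by $t$, because $\theta$ is the identity modulo $t$. So Lemma~\ref{lem:shear} applies again.

For $\psi\in H$, the automorphism $\psi^{(2)}$ is a composite of shears of the form
$$
\eta=\exp t^2a'v^e\delta',\quad\text{where}\quad a'\in S[t]\quad\text{and}\quad\delta'(v)=0.
$$
We have to show that $\sigma\circ\eta\circ\sigma^{-1}$ belongs to $H$. By (a) and (b), we may assume that $\delta'(u)\neq0$ and $\delta(v)\neq0$. Since $\dim V\geq 3$, some $\delta''\in V^*\setminus\{0\}$ kills both $u$ and $v$. Evaluating a linear relation at $u$ and at $v$, we see that $\delta$, $\delta'$ and $\delta''$ are linearly independent. Thus, there is $v'\in V$ with $\delta(v')=\delta'(v')=0$ and $\delta''(v')=1$. Put
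$$
\eta_1=\exp tv'\delta'\quad\text{and}\quad\eta_2=\exp ta'v^e\delta''.
$$
Then $\eta_2$ commutes with $\delta'$, and $\eta_2(tv')=tv'+t^2a'v^e$. By (\ref{eq:rules}), it follows that
$$
\eta=\eta_2\circ\eta_1\circ\eta_2^{-1}\circ\eta_1^{-1}.
$$
Since $\eta_2$ falls under (a) and $\eta_1$ under (b), the conjugate $\sigma\circ\eta\circ\sigma^{-1}$ belongs to $H$. This settles the case $j=1$.

For $j\geq 2$, write $\sigma=\sigma_1\circ\sigma'$, where $\sigma_1$ is a shear and $\sigma'$ is a composite of $j-1$ shears. By induction, $\chi=\sigma'\circ\psi^{(2^{j-1})}\circ(\sigma')^{-1}$ belongs to $H$. Therefore, so does
$\sigma_1\circ\chi^{(2)}\circ\sigma_1^{-1}=\sigma\circ\psi^{(2^j)}\circ\sigma^{-1}$.
\end{proof}

Let us prove Proposition~\ref{prop:key}. Take another variable $w$, and set
$$
R=\Q[x_4,w]\quad\text{and}\quad S=R[x_4^{-1}].
$$
By Lemmas~\ref{lem:Smith} and \ref{lem:shear}, the automorphism $\sigma=\exp x_4^{-2}fE'$ is a composite of shears over $S$. By (\ref{eq:expE}) over $S[t]$ and Lemma~\ref{lem:shear}, the automorphism $\psi=\exp twx_4^4E$ belongs to $H$. Lemmas~\ref{lem:conj} and \ref{lem:dilation} now give an integer $e\geq 1$ such that
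$$
\exp t^ew\Delta_2=\sigma\circ\psi^{(e)}\circ\sigma^{-1}
$$
belongs to $H$. So it is a composite of shears with coefficients $a_1(t),\ldots,a_q(t)\in tS[t]$.

The polynomials $a_i(t)$ have no constant term. Hence, $a_i(x_4^M)$ lies in $R$ for all $i$ when $M$ is large enough. Fix such an $M\geq 1$, and put $N=eM$. Substituting $x_4^M$ for $t$, we express $\exp wx_4^N\Delta_2$ as a composite of shears over $R$. This is an identity between automorphisms of $R[\y]$, and it does not involve $k$.

Given $c\in k$ and $l\geq N$, apply to this identity the $\Q[x_4]$-algebra homomorphism $R\to k[x_4]$ that sends $w$ to $cx_4^{l-N}$. We find that $\exp cx_4^l\Delta_2$ is a composite of shears over $k[x_4]$, and so belongs to $\T_5$. This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{thm:main} and \ref{thm:intro}.

\section*{Conclusion}

Two questions of \cite{Kuroda} that are close to our result remain unanswered here. The first is the missing case of Question~\ref{q:K}.

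\begin{q}
Assume that $n=4$. If $\exp D$ is tame for $D\in\lnd_k\kx$, must $D$ kill a coordinate?
\end{q}

Our proof needs the fifth variable only in Lemma~\ref{lem:Smith}, where it is used to make automorphisms of Nagata type tame. Lemma~\ref{lem:dilation} works as soon as $\dim V\geq 3$. We do not know whether the automorphisms of Theorem~\ref{thm:main} with $n=4$ and $h\neq 0$ are wild.

The second is Kuroda's question on stable tameness in rank three, of which the following is a basic case.

\begin{q}
Is the exponential of Freudenburg's derivation of type $(2,5)$ stably tame?
\end{q}

By Theorem~\ref{thm:main}, maximal rank is not in itself an obstruction to stable tameness. However, our argument depends on $x_4$ being a variable killed by $\Delta_2$, so that it can be inverted as a coefficient. In Freudenburg's polynomials its place is taken by $x_1$, which his derivation does not kill.

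\end{document}
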